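\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\Alt}{\mathrm A}
\newcommand{\Sym}{\mathrm S}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\normal}{\trianglelefteq}

\title[Normality of prime-valent bi-Cayley graphs]{A short proof of the
normality theorem for prime-valent bi-Cayley graphs over nonabelian simple
groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a connected normal edge-transitive bi-Cayley graph of prime
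valency $p$ over a nonabelian simple group $R$. Lu and Wang showed that
$\Gamma$ is bipartite and that $R$ is characteristic in $\Aut(\Gamma)$. We
give a short proof, based on a subgroup $R{:}C_p$ that acts regularly on the
edges. This subgroup forces a minimal counterexample to be a simple group, and
it is a factor in an exact factorization of that group which can be excluded
by looking at composition factors alone.
\end{abstract}

\maketitle

\parskip 5pt

\section{Introduction}\label{sec:introduction}

All groups and graphs in this note are finite, and graphs have no loops,
multiple edges or directions. Suppose that a subgroup $R$ of $\Aut(\Gamma)$ is
semiregular on the vertices of a graph $\Gamma$ and has two orbits there. Then
$\Gamma$ is called a \emph{bi-Cayley graph} over $R$; edges inside an orbit
are permitted. Such a graph is \emph{normal} if $R\normal\Aut(\Gamma)$, and
\emph{normal edge-transitive} if $N_{\Aut(\Gamma)}(R)$ is transitive on the
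edges.

The question of when the second property implies the first comes from the
theory of Cayley graphs. Praeger \cite{Praeger} proved the implication for
connected cubic Cayley graphs of nonabelian simple groups, and Zhang, Feng,
Yin and Zhou extended it to every prime valency. For bi-Cayley graphs over
these groups, Pan and Zhang settled the cubic semisymmetric case, and Ju, Li
and Lu \cite{JLL} studied prime-valent symmetric graphs with a
bi-quasiprimitive group. We refer to \cite[Section~1]{LW} for this history and
for further references. The general result is due to Lu and Wang.

\begin{theorem}[{\cite[Theorem~1.1]{LW}}]\label{thm:main}
Every connected normal edge-transitive bi-Cayley graph $\Gamma$ of prime
valency over a nonabelian simple group $R$ is bipartite, and $R$ is
characteristic in $\Aut(\Gamma)$.
\end{theorem}

The proof in \cite{LW} analyses minimal normal subgroups by means of results
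of Giudici, Li and Praeger \cite{GLP} on locally primitive graphs, together
with theorems of Gasch\"utz and Kazarin. It arrives at a simple group $T$ with
an exact factorization $T=RT_u$, where $u$ is a vertex. It then takes the
possible pairs $(T,R)$ from \cite{BL,LWX} and examines the normalizer $N_T(R)$
in each case. Eight of these cases lie in alternating groups, and they require
several separate arguments.

Our purpose is to give a simpler proof. The idea is to factorize over an edge
instead of a vertex. If the valency is $p$, then $R$ has index $p$ in a
subgroup $X$ that is regular on the edges, and this has two effects. First,
$X$ lies in every larger group than $R$ that it normalizes and that preserves
the two parts. This one fact drives the reduction to a simple group $T$.
Second, we get an exact factorization $T=XT_{uw}$, where $\{u,w\}$ is an edge,
in which $X$ has composition factors $R$ and $C_p$ and every prime divisor of
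$|T_{uw}|$ is less than $p$. These conditions concern only the isomorphism
types of the two factors, so no embedding or normalizer has to be studied.

The proof is not independent of the classification of finite simple groups. As
in \cite{LW}, we use the solvability of outer automorphism groups and the list
of exact factorizations in \cite{BL,LWX}, each of them once. Everything else
is proved here from textbook facts. The overall plan of reducing to an exact
factorization of a simple group is that of Lu and Wang, and so is the use of
diagonal subgroups in Lemma~\ref{lem:unique}.

Section~\ref{sec:local} constructs the edge-regular subgroup,
Section~\ref{sec:group} contains two lemmas on simple groups, and
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\vskip 20pt

\section{Edge-regular groups}\label{sec:local}

In this section $\Gamma$ is a connected graph of odd prime valency $p$, with
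automorphism group $A$ and a fixed edge $\{u,w\}$. We write $\Gamma(v)$ for
the set of neighbours of a vertex $v$, and put $Y_{uw}=Y_u\cap Y_w$ for
$Y\leqslant A$. When $\Gamma$ is bipartite, $A^+$ is the subgroup of $A$
preserving each part; it has index at most two. A factorization $G=XH$ of a
group into subgroups is \emph{exact} if $X\cap H=1$.

The first lemma is well known; compare \cite[Lemma~2.1]{LW}.

\begin{lemma}\label{lem:primes}
Every prime divisor of $|A_{uw}|$ is less than $p$.
\end{lemma}
\begin{proof}
Suppose that $g\in A_{uw}$ has prime order $r\geqslant p$. If $g$ fixes two
adjacent vertices, then it permutes the other $p-1<r$ neighbours of either
one, and so fixes them all. By connectedness $g=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $R\leqslant A$ be semiregular on the vertices with two orbits $U$ and $W$,
and let $N_A(R)$ be edge-transitive. Then $\Gamma$ is bipartite with parts $U$
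and $W$, and there is a subgroup $X$ with $R\normal X\leqslant A^+$ and
$|X:R|=p$ that has the following properties.
\begin{enumerate}[\rm (1)]
\item $X$ is regular on the edges. In particular, $X_v$ is transitive on
$\Gamma(v)$ for every vertex $v$.
\item If $X\leqslant Y\leqslant A^+$, then $Y=XY_{uw}$ is an exact
factorization, and every prime divisor of $|Y:X|$ is less than $p$.
\item If $R<Y\leqslant A^+$ and $X$ normalizes $Y$, then $X\leqslant Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $N=N_A(R)$ permutes $\{U,W\}$, so it preserves the set of edges
joining $U$ to $W$. This set is nonempty by connectedness, and therefore
contains every edge. Thus $\Gamma$ is bipartite with parts $U$ and $W$, and it
has $p|R|$ edges.

By edge-transitivity, $p|R|$ divides $|N|$, which equals $|R||N_u|$ or
$2|R||N_u|$. As $p$ is odd, $N_u$ has a subgroup $P$ of order $p$. Put $X=RP$.
Then $X\leqslant A^+$, $|X|=p|R|$ and $X_u=P$. Lemma~\ref{lem:primes} gives
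$X_{uw}=1$, so $X$ is regular on the edges. Since $X$ preserves the parts, (1)
holds. Part (2) follows from (1) and Lemma~\ref{lem:primes}, because $Y_{uw}$
is the stabilizer of an edge in $Y$.

For (3), suppose that $X\not\leqslant Y$, so that $X\cap Y=R$. For every
vertex $v$ we have $|Y_v|=|Y:R|=|XY:X|$, which is prime to $p$ by (2). Now
$X_v$ normalizes $Y_v$ and is transitive on $\Gamma(v)$, so the orbits of
$Y_v$ on $\Gamma(v)$ have a common length dividing $p$. This length must be
$1$. Hence an element of $Y$ that fixes a vertex fixes all of its neighbours,
and so is trivial. Thus $Y=R$, a contradiction.
\end{proof}

\vskip 20pt

\section{Two technical lemmas}\label{sec:group}

The next lemma is a special case of a theorem of Kazarin \cite{Ka}, which
allows prime powers and is proved with modular characters. For a prime, the
classical method of Burnside is enough.

\begin{lemma}\label{lem:centralizer}
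If $L$ is a nonabelian simple group and $\alpha\in\Aut(L)$, then
$|L:C_L(\alpha)|$ is not a prime.
\end{lemma}
\begin{proof}
Suppose that this index is a prime $p$. Identify $L$ with $\Inn(L)$, and put
$G=L\langle\alpha\rangle$. Then $G'=L$, $Z(G)=1$, and every nontrivial normal
subgroup of $G$ contains $L$. The class $C=\alpha^G=\alpha^L$ has size $p$,
and $G$ acts faithfully on it, so $p^2\nmid|G|$. Take $x\in L$ of order $p$.

Let $\chi\in\Irr(G)$ be nonlinear, and hence faithful. If $p\nmid\chi(1)$,
then $\chi(1)$ is prime to $|C|$, and $\chi(\alpha)=0$ by Burnside's theorem
\cite[Theorem~3.8]{Isaacs}. If $p\mid\chi(1)$, then $\chi$ has $p$-defect
zero, and $\chi(x)=0$ by \cite[Theorem~8.17]{Isaacs}. So only the $|G:L|$
linear characters contribute to the class multiplication formula, and the
number of pairs $(y,z)\in C\times C$ with $y^{-1}z=x$ is
\[
\frac{p^2}{|G|}\sum_{\chi\in\Irr(G)}
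\frac{|\chi(\alpha)|^2\,\overline{\chi(x)}}{\chi(1)}
=\frac{p^2}{|G|}\,|G:L|=\frac{p^2}{|L|}.
\]
This is not an integer, a contradiction.
\end{proof}

We now quote the part of the classification of exact factorizations that we
need.

\begin{theorem}[{\cite[Theorem~3]{BL}, \cite[Theorem~1.2]{LWX}}]\label{thm:list}
Let $T=XH$ be an exact factorization of a nonabelian simple group, where $X$
is neither solvable nor simple. Then one of the following holds.
\begin{enumerate}[\rm (1)]
\item $X$ has a composition factor of order $2$.
\item $T=\PSL_n(q)$ with $n\geqslant3$, and $X$ has a normal subgroup
$q^{n-1}{:}\SL_{n-1}(q)$.
\item $T=\Alt_n$, $|X|=n$ and $H=\Alt_{n-1}$.
\item $X=\PSL_2(8).3$ and $H=\Sym_5$ or $2^4{:}\Alt_5$; or $X=\PSL_2(32).5$
and $H=(\Alt_{29}\times3).2$.
\end{enumerate}
\end{theorem}

This is read directly from the cited lists, by keeping the entries in which
the whole group is simple and $X$ is neither solvable nor simple. Case (2) is
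\cite[Theorem~3(iii)]{BL}. Case (3) is Row~1 of \cite[Table~1.1]{LWX}, and
case (4) consists of Rows~5, 8 and 16. In all the remaining entries, which
make up case (1), $X$ has one of the shapes
\begin{gather*}
\Alt_m.2,\quad (\Alt_m\times3).2,\quad \Sym_5\times2,\quad \PSL_2(q).2,\quad
\PSL_3(4).2,\quad \mathrm{SU}_3(3).2,\quad \Omega_8^-(2).2,\\
2^4{:}\Alt_5,\quad 2^4{:}\Alt_7,\quad 2^6{:}(\Sym_3\times\PSL_3(2)),\quad
r^2{:}(\SL_2(5)\times k).
\end{gather*}

\begin{lemma}\label{lem:factorization}
Let $T=XH$ be an exact factorization of a nonabelian simple group. If $X$ has
a nonabelian simple normal subgroup of odd prime index $p$, then $|H|$ has a
prime divisor that is at least $p$.
\end{lemma}
\begin{proof}
The group $X$ has just one abelian composition factor, and its order is odd.
This excludes cases (1) and (2) of Theorem~\ref{thm:list}. In case (3) we have
$p<|X|=n$, so $p$ divides $|H|$. In case (4) we have $p\leqslant5$, and $5$
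divides $|H|$.
\end{proof}

\vskip 20pt

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\Gamma$ and $R$ be as in Theorem~\ref{thm:main}, let $p$ be the valency,
and put $A=\Aut(\Gamma)$. Then $p\neq2$, since a cycle has a dihedral
automorphism group. By Lemma~\ref{lem:regular}, $\Gamma$ is bipartite and $R$
is regular on each part. Fix an edge $\{u,w\}$ and a subgroup $X$ as in that
lemma.

\begin{lemma}\label{lem:unique}
Let $K\leqslant N_A(R)$ be isomorphic to $R$ and normalized by $X$. Then
$K=R$.
\end{lemma}
\begin{proof}
Suppose that $K\neq R$. The two simple groups normalize each other, so they
generate $Y=R\times K$. Being perfect, $Y$ lies in $A^+$, and
Lemma~\ref{lem:regular}(3) gives $X\leqslant Y$. Hence $|Y_u:Y_{uw}|=p$, and
$|Y_u|=|Y_w|=|K|$ is a proper multiple of $p$.

Since $K$ centralizes $R$, the stabilizers $K_u$ and $K_w$ are the kernels of
$K$ on the two parts. They are therefore normal in $K$, and $K_{uw}=1$. The
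latter gives $|K_u|,|K_w|\leqslant p<|K|$, so $K_u=K_w=1$. Thus $Y_u$ and
$Y_w$ have order $|R|$ and meet both direct factors trivially. It follows that
\[
Y_u=\{xx^\phi\mid x\in R\},\qquad Y_w=\{xx^\psi\mid x\in R\}
\]
for some isomorphisms $\phi,\psi:R\to K$. Then
$|R:C_R(\phi\psi^{-1})|=|Y_u:Y_{uw}|=p$, contrary to
Lemma~\ref{lem:centralizer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to show that $R\normal A$. Indeed, the image of $R$ under any
automorphism of $A$ is then normal in $A$, and so equals $R$ by
Lemma~\ref{lem:unique}. Suppose, then, that $R$ is not normal in $A$. Among
the subgroups of $A$ that contain $X$ and do not normalize $R$, choose a
minimal one $T$.

\smallskip
\noindent\textbf{Claim 1.}
\emph{The conjugates of $R$ in $T$ generate $T$. In particular, $T$ is perfect
and $T\leqslant A^+$.}

Let $Y$ be the subgroup they generate. Then $R<Y\leqslant A^+$ and
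$Y\normal T$, so $X\leqslant Y$ by Lemma~\ref{lem:regular}(3). If $Y\neq T$,
then $R\normal Y$ by minimality. In that case $R^g\normal Y$ for all $g\in T$,
and Lemma~\ref{lem:unique} gives $R^g=R$, contrary to the choice of $T$.

\smallskip
\noindent\textbf{Claim 2.}
\emph{The group $T$ is simple.}

Suppose not, and let $K$ be any proper nontrivial normal subgroup of $T$. By
Claim~1, $R\not\leqslant K$, so $R\cap K=1$. Lemma~\ref{lem:regular}(3) gives
$X\leqslant RK$, and hence $X=R\times(X\cap K)$. Thus $X\cap K$ is the centre
$Z$ of $X$, and $|Z|=p$. We conclude that every nontrivial normal subgroup of
$T$ contains $Z$.

Now take $K$ to be minimal normal in $T$. By Lemma~\ref{lem:regular}(2), the
order $|K|=p\,|RK:X|$ is divisible by $p$ but not by $p^2$. Since $K$ is a
direct power of a simple group, it is simple.

If $K$ is nonabelian, then the normal subgroup $C_T(K)$ meets $K$ trivially.
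It therefore does not contain $Z$, and so is trivial. The nontrivial perfect
group $T/K$ then embeds in $\Out(K)$. This is impossible, as the outer
automorphism group of a simple group is solvable \cite[Section~7.1]{GLS}.

If $K$ is abelian, then $K=Z$. This subgroup is central in $T$, because $T$ is
perfect and $\Aut(Z)$ is abelian. So the transfer homomorphism $T\to X/R$
sends a generator $z$ of $Z$ to $z^{|T:X|}R$, which is nontrivial by
Lemma~\ref{lem:regular}(2). This contradicts Claim~1, and Claim~2 follows.

\smallskip
By Lemma~\ref{lem:regular}(2), the nonabelian simple group $T$ has the exact
factorization $T=XT_{uw}$, and every prime divisor of $|T_{uw}|$ is less than
$p$. Since $R$ is normal of index $p$ in $X$, this contradicts
Lemma~\ref{lem:factorization}. Hence $R\normal A$, as required.
\end{proof}

\vskip 20pt

\end{document}
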